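\documentclass{amsart}

\usepackage{amsthm,amsmath,amsfonts,amssymb}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\Kbar}{\overline{\cK}}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\cInd}{c-Ind}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\diag}{diag}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{A short proof of the local converse theorem in families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Moss's $GL(n)\times GL(n-1)$ converse theorem for $\ell$-adic families of representations of $GL_n(F)$. It uses neither the structure of the Bernstein center nor the converse theorem over $\CC$. The coefficient ring need not be reduced or of finite type, and one explicit field of definition for the twists serves for all families.
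\end{abstract}

\maketitle

\section{Introduction}

Fix a $p$-adic field $F$ with residue field $\FF_q$, and an integer $n\geq 2$. Henniart \cite{hen} showed that an irreducible generic complex representation of $GL_n(F)$ is determined by its gamma factors against the irreducible generic representations of $GL_{n-1}(F)$. Moss \cite{moss} constructed gamma factors of pairs for $\ell$-adic families and gave a converse theorem for them. The purpose of this paper is to prove that theorem by a short and direct argument.

Let $k$ be an algebraically closed field of characteristic $\ell\neq p$, let $W(k)$ be its ring of Witt vectors, and put $\cK=\Frac(W(k))$. The families in question are the co-Whittaker modules (Definition \ref{cowhitt}) over Noetherian $W(k)$-algebras.

\begin{theorem}
\label{main}
Let $V_1$ and $V_2$ be co-Whittaker $A[GL_n(F)]$-modules, where $A$ is a Noetherian $W(k)$-algebra without $\ell$-torsion. Then some finite extension $\cK'/\cK$ has the following property. If
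$$\gamma(V_1\times V',X,\psi)=\gamma(V_2\times V',X,\psi)$$
for every absolutely irreducible generic integral $\cK'$-representation $V'$ of $GL_{n-1}(F)$, then $\cW(V_1,\psi)=\cW(V_2,\psi)$, and the supercuspidal supports of $V_1$ and $V_2$ coincide.
\end{theorem}

For $A$ reduced and of finite type over $W(k)$ this is \cite[Thm 1.1]{moss}. The condition on torsion cannot be dropped, since these gamma factors have coefficients in $A\otimes_{W(k)}\cK'$. The proof produces the twists explicitly enough that their field of definition can be read off. Write $\zeta_d$ for a primitive $d$th root of unity.

\begin{corollary}
\label{uniform}
In Theorem \ref{main} one may take $\cK'=\cK(\zeta_d)$, where $d=(n-1)!\prod_{i=1}^{n-1}(q^i-1)$, whatever $A$, $V_1$ and $V_2$ are. In particular $\cK'=\cK$ will do if $\ell\nmid d$.
\end{corollary}

The main obstacle in families is a vanishing theorem (Theorem \ref{vanishing}): a nonzero compactly supported Whittaker function on $GL_{n-1}(F)$ must pair nontrivially with a Whittaker function of one of the permitted twists. Over $\CC$ it was obtained from a direct integral decomposition in \cite{jps} and from the Bernstein center in \cite{bh}. The proof in \cite{moss} rests on Helm's theory of the integral Bernstein center and the universal co-Whittaker module \cite{h_bern,h_whitt}, and on a study of open and dense subsets of the spectrum of the center. Helm's theory also underlies the later results of \cite{hm,lm,nilp}. These treat descent, twists of rank at most $n/2$, and torsion coefficients, none of which we consider here.

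Our proof of the vanishing theorem starts from the fact that the compactly supported Whittaker functions on $GL_{n-1}(F)$ form the restriction of a cuspidal representation of $GL_n(F)$. A matrix coefficient of that representation turns the given Whittaker function into an ordinary compactly supported function $f$ on $GL_{n-1}(F)$. Any irreducible representation on which $f$ acts nontrivially is then generic and detects the given function, and an integral one is found by moving the parameters of a parabolic induction. The ring $A$ is removed at the outset by applying a linear form.

In deducing the converse theorem we replace Henniart's argument, which \cite{moss} follows, by the observation that the functional equation sees the open Bruhat cell, and this cell is dense. As a result the vanishing theorem is applied to one function only. This matters for the statement. As Liu and Moss point out \cite[\S4]{lm}, the argument of \cite{moss} applies it to infinitely many functions, each of which might need its own extension of $\cK$, and so does not by itself give a finite $\cK'$.

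Several of the ingredients are borrowed. Comparing two Whittaker functions on cosets of the mirabolic subgroup is the method of Chen \cite{chen} and Jacquet--Liu \cite{jl}, and the open cell is also central to Chai's work with Bessel functions \cite{chai}. The description of the restriction of a cuspidal representation is due to Gelfand and Kazhdan \cite{gk}; it is a familiar source of projective modules in branching problems \cite{prasad,chan}. Integrals of products of matrix coefficients are the local periods of \cite{ii}, and in \cite[\S6]{sv} integrals of matrix coefficients are used to derive spectral decompositions of homogeneous spaces from that of the group. The argument of \S\ref{vanishingproof} is an algebraic relative of this idea.

From \cite{moss} we take only the gamma factor itself, which is needed to state the theorem and is defined by equation \eqref{fe}. The other inputs to Theorem \ref{main} are the textbook facts (F1)--(F5) of \S\ref{notation}. Corollary \ref{uniform} uses one further result, stated in \S\ref{field}.

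\section{Notation and Definitions}
\label{notation}

Let $\cO_F$, $\varpi$ and $v$ be the ring of integers, a uniformizer and the valuation of $F$. Throughout, $m=n-1$. For $j\leq n$ we regard $G_j=GL_j(F)$ as the upper left block of $G_n$. Its subgroup of upper unitriangular matrices is $N_j$, and $P_j$ is the subgroup of matrices with last row $(0,\dots,0,1)$. Thus $P_{j+1}=N_{j+1}G_j$. We put
$$G_m^r=\{g\in G_m: v(\det g)=r\},\qquad \alpha=\begin{pmatrix}0&1\\ I_m&0\end{pmatrix}\in G_n.$$

Fix a nontrivial smooth character $\psi:F\to W(k)^\times$, and set $\psi(u)=\psi(\sum_i u_{i,i+1})$ for $u\in N_j$. The values of $\psi$ are $p$-power roots of unity, so $1-\psi(x)$ is zero or a unit. For a $W(k)$-algebra $A$, we write $\Ind_{N_j}^{G_j}\psi_A$ for the module of functions $W:G_j\to A$ that satisfy $W(ug)=\psi(u)W(g)$ for $u\in N_j$ and are right invariant under an open subgroup. Those with compact support modulo $N_j$ form $\cInd_{N_j}^{G_j}\psi_A$.

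Haar measures are normalized to give volume $1$ to some open pro-$p$ subgroup. Every integral below is then a finite sum with weights in $\ZZ[1/p]$. For $H\in\cInd_{N_m}^{G_m}\psi_A$ and $W'\in\Ind_{N_m}^{G_m}\psi_B^{-1}$ we put
$$\langle H,W'\rangle=\int_{N_m\backslash G_m}H(g)\otimes W'(g)\,dg\in A\otimes_{W(k)}B.$$
When both functions take values in a common ring, we use the same notation with the product in place of $\otimes$.

All representations are smooth. For a representation $V$ of $G_n$, the largest quotient on which $N_n$ acts by $\psi$ is denoted $V^{(n)}$; its formation commutes with extension of scalars. We call $V$ generic if $V^{(n)}\neq0$. Replacing $\psi$ by the conjugate character $\psi^{-1}$ of $N_n$ does not change this notion. A representation over a finite extension $\cK'$ of $\cK$ is integral if it has a stable $\cO_{\cK'}$-lattice.

Fix an algebraic closure $\Kbar$ of $\cK$, and let $C$ be the algebraic closure of $\QQ_\ell$ in $\Kbar$. It contains the values of $\psi$ and is abstractly isomorphic to $\CC$. Let $E\subset C$ be finite over $\QQ_\ell$. We call an admissible $C$-representation \emph{$E$-integral} if it has the form $L\otimes_{\cO_E}C$ for a representation $L$ on a free $\cO_E$-module. We use the following facts about representations over $C$.

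\begin{itemize}
\item[(F1)] For $0\neq f\in C_c^\infty(G_j,C)$ there is an irreducible representation $\pi$ with $\pi(f):=\int f(g)\pi(g)\,dg\neq0$ \cite[2.20]{bz76}.
\item[(F2)] The pairing $\langle\ ,\ \rangle$ identifies $\Ind_{N_m}^{G_m}\psi_C^{-1}$ with the smooth dual of $\cInd_{N_m}^{G_m}\psi_C$ \cite[2.25]{bz76}.
\item[(F3)] An irreducible representation $\Pi$ of $G_j$ is admissible, and $\dim\Pi^{(j)}\leq1$. If $\Pi$ is cuspidal, its matrix coefficients have compact support modulo the center, and $\Pi|_{P_j}\cong\cInd_{N_j}^{P_j}\psi_C$ (\cite{gk}, \cite[\S\S3, 5]{bz76}).
\item[(F4)] Every irreducible representation embeds in a normalized parabolic induction $\rho_1\times\cdots\times\rho_s$ of irreducible cuspidal representations. Such an induction is irreducible unless $\rho_i\cong|\det|\rho_j$ for some $i\neq j$ \cite[2.5, 4.2]{bz77}.
\item[(F5)] An irreducible cuspidal representation on which the scalar matrix $\varpi$ acts trivially is $E$-integral for some $E$ \cite[II.4.12]{vig}. Unnormalized parabolic induction preserves $E$-integrality, as one sees by inducing the lattice \cite[I.9.3]{vig}.
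\end{itemize}

\section{Co-Whittaker Modules}

In this section and the next, $A$ is any Noetherian $W(k)$-algebra.

\begin{definition}[\cite{h_whitt}]
\label{cowhitt}
An admissible $A[G_n]$-module $V$ is co-Whittaker if $V^{(n)}\cong A$ and if, for each prime $\fp$ of $A$, the fiber $V\otimes_A\kappa(\fp)$ has finite length and an absolutely irreducible generic cosocle.
\end{definition}

Let $\lambda$ be the composite $V\to V^{(n)}\cong A$. The functions $W_x(g)=\lambda(gx)$, for $x\in V$, form the Whittaker space $\cW(V,\psi)\subset\Ind_{N_n}^{G_n}\psi_A$. Scalar matrices act on $V^{(n)}$ through a character $\omega_V:F^\times\to A^\times$, so that $W_x(zg)=\omega_V(z)W_x(g)$. The center $\cZ$ of the category of smooth $W(k)[G_n]$-modules acts on $V$ through a homomorphism $f_V:\cZ\to A$, and $f_V$ is by definition the supercuspidal support of $V$.

From now on $V_1$ and $V_2$ are co-Whittaker $A[G_n]$-modules. The first two lemmas are well known (see \cite[\S2]{lm} and \cite[\S3]{hm}), and we include direct proofs.

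\begin{lemma}
\label{common}
If $\cW(V_1,\psi)$ and $\cW(V_2,\psi)$ share a function $W$ with $W(1)=1$, then they are equal, and $f_{V_1}=f_{V_2}$.
\end{lemma}
\begin{proof}
Write $W=W_x$ with $x\in V_i$, and let $M=V_i/A[G_n]x$. Since $\lambda(x)=1$, we have $M^{(n)}=0$. Every nonzero quotient of $V_i\otimes\kappa(\fp)$ is generic, so all fibers of $M$ vanish. For an open pro-$p$ subgroup $K$, the $A$-module $M^K$ is finitely generated and is a direct summand of $M$, so it is zero by Nakayama's lemma. Hence $M=0$, and $W$ generates both Whittaker spaces.

An element $z\in\cZ$ commutes with the maps $V_i\to\Ind_{N_n}^{G_n}\psi_A$, so $f_{V_1}(z)W=zW=f_{V_2}(z)W$. Now evaluate at $1$.
\end{proof}

\begin{lemma}
\label{match}
There are $W_i\in\cW(V_i,\psi)$, $i=1,2$, which agree on $P_n$ and satisfy $W_i(1)=1$.
\end{lemma}
\begin{proof}
Such a pair exists with $P_1=\{1\}$ in place of $P_n$. Given a pair for $P_j$, with $j<n$, we construct one for $P_{j+1}$. Let $e=(0,\dots,0,1)\in F^j$, and for a column $x\in F^j$ let $u(x)=\left(\begin{smallmatrix}I_j&x\\0&1\end{smallmatrix}\right)$. Choose a lattice $\Lambda\subset F^j$, give it volume $1$, and define $W_i^*\in\cW(V_i,\psi)$ by
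$$W_i^*(g)=\int_\Lambda\psi(-ex)W_i(gu(x))\,dx.$$
For $g\in G_j$ we have $W_i(gu(x))=\psi(egx)W_i(g)$. Therefore $W_i^*(g)=W_i(g)$ if $\psi$ is trivial on $(eg-e)\Lambda$, and $W_i^*(g)=0$ otherwise. In particular $W_i^*(1)=1$.

Let $h$ be the matrix obtained from $I_j$ by replacing its last row with $eg$. If $\Lambda$ is large enough, then for every $g$ in the first case $h$ is so close to $I_j$ that it is invertible and fixes $W_1$ and $W_2$. As $gh^{-1}\in P_j$, we then have $W_1(g)=W_2(g)$. So $W_1^*$ and $W_2^*$ agree on $G_j$, and hence on $N_{j+1}G_j=P_{j+1}$.
\end{proof}

\begin{lemma}
\label{opencell}
Let $W_i\in\cW(V_i,\psi)$, $i=1,2$, satisfy $W_i(1)=1$. If they agree on $\alpha P_n$, then $W_1=W_2$.
\end{lemma}
\begin{proof}
Let $c(g)$ be the lower left entry of $g^{-1}$. If $c(g)=1$, then the last row of $g^{-1}$ is the first row of some $u\in N_n$, which is the last row of $\alpha^{-1}u$. Hence $\alpha^{-1}ug\in P_n$, and so $W_1(g)=W_2(g)$. Since $c(zg)=z^{-1}c(g)$ for scalars $z$, it follows that
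$$\omega_{V_1}(c(g))\,W_1(g)=\omega_{V_2}(c(g))\,W_2(g)\qquad\text{whenever }c(g)\neq0.$$

Take for $g$ the identity matrix with its lower left entry changed to $-t$. Then $c(g)=t$, and $W_1(g)=W_2(g)=1$ for small $t$. Thus $\omega_{V_1}(t)=\omega_{V_2}(t)$ for all small $t\neq0$. These elements generate $F^\times$, so $\omega_{V_1}=\omega_{V_2}$. The locally constant functions $W_1$ and $W_2$ therefore agree on the dense set where $c\neq0$, and so everywhere.
\end{proof}

\section{Rankin-Selberg Formal Series and the Functional Equation}

\begin{lemma}
\label{support}
Let $W\in\Ind_{N_n}^{G_n}\psi_A$ and $r\in\ZZ$. The functions $g\mapsto W(g)$ and $g\mapsto W(\alpha g)$ on $G_m^r$, extended by zero to $G_m$, lie in $\cInd_{N_m}^{G_m}\psi_A$.
\end{lemma}
\begin{proof}
Since $\alpha g=\diag(1,g)\alpha$, both functions transform by $\psi$ under $N_m$. Let $K$ be a principal congruence subgroup fixing $W$. For $a=\diag(a_1,\dots,a_n)$, $h\in GL_n(\cO_F)$ and $u\in N_n\cap K$ we have $W(ah)=\psi(aua^{-1})W(ah)$. So $W(ah)\neq0$ forces a lower bound, depending only on $K$ and $\psi$, on each $v(a_i)-v(a_{i+1})$. If moreover $\sum v(a_i)=r$ and either $a_n=1$ or $a_1=1$, then all the $v(a_i)$ are bounded. The Iwasawa decomposition of $G_m$ finishes the proof.
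\end{proof}

Let $V$ be a co-Whittaker $A[G_n]$-module and $V'$ a co-Whittaker $B[G_m]$-module, for instance an absolutely irreducible generic representation over $B=\cK'$. Put $R=A\otimes_{W(k)}B$. For $W\in\cW(V,\psi)$ and $W'\in\cW(V',\psi^{-1})$, set
$$\Psi(W,W',X)=\sum_{r\in\ZZ}X^r\int_{N_m\backslash G_m^r}W(g)\otimes W'(g)\,dg.$$
For a function $W$ on $G_j$ put $\widetilde W(g)=W(w_j\,{}^tg^{-1})$, where $w_j$ is the antidiagonal permutation matrix. The gamma factor of \cite{moss} is defined by the requirement that
\begin{equation}
\label{fe}
\Psi(W,W',X)\,\gamma(V\times V',X,\psi)\,\omega_{V'}(-1)^{n-1}=\Psi(\widetilde W,\widetilde{W'},X^{-1})
\end{equation}
for all $W$ and $W'$; we follow the conventions of \cite[\S4]{hm}. The equation is read in $S^{-1}R[X,X^{-1}]$, where $S$ consists of the Laurent polynomials whose two extreme coefficients are units. This ring embeds in both $R((X))$ and $R((X^{-1}))$, and each series stands for the fraction of which it is the expansion. We need only the following consequence of the definition.

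\begin{lemma}
\label{orthogonal}
Suppose $W_i\in\cW(V_i,\psi)$, $i=1,2$, agree on $G_m$. Define $H\in\cInd_{N_m}^{G_m}\psi_A$ to be $W_1(\alpha g)-W_2(\alpha g)$ for $g\in G_m^0$ and zero elsewhere. If $\gamma(V_1\times V',X,\psi)=\gamma(V_2\times V',X,\psi)$, then $\langle H,W'\rangle=0$ for all $W'\in\cW(V',\psi^{-1})$.
\end{lemma}
\begin{proof}
The map $g\mapsto w_m\,{}^tg^{-1}$ is a measure-preserving involution of $N_m\backslash G_m$ which negates $v(\det g)$, and $w_n\diag(w_m,1)=\alpha$. This change of variable gives
$$\Psi(\widetilde{W_i},\widetilde{W'},X^{-1})=\sum_{r\in\ZZ}X^r\int_{N_m\backslash G_m^r}W_i(\alpha g)\otimes W'(g)\,dg.$$
The left side of \eqref{fe} is the same for $i=1$ and $i=2$, so these two series are equal. The difference of their constant terms is $\langle H,W'\rangle$.
\end{proof}

\section{The Converse Theorem for $GL(n)\times GL(n-1)$}

\subsection{Proof of the converse theorem}

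We deduce Theorem \ref{main} from the following vanishing theorem, which is proved in \S\ref{vanishingproof}.

\begin{theorem}
\label{vanishing}
Let $A$ be a $W(k)$-algebra without $\ell$-torsion, and let $0\neq H\in\cInd_{N_m}^{G_m}\psi_A$. Then there are a finite extension $\cK'/\cK$, an absolutely irreducible generic integral $\cK'$-representation $V'$ of $G_m$, and $W'\in\cW(V',\psi^{-1})$, such that $\langle H,W'\rangle\neq0$ in $A\otimes_{W(k)}\cK'$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{main}]
Take $W_1$ and $W_2$ as in Lemma \ref{match}. If they agree on $\alpha P_n$, then the conclusion of the theorem holds by Lemmas \ref{opencell} and \ref{common}, and any $\cK'$ will do.

Otherwise $W_1(\alpha y)\neq W_2(\alpha y)$ for some $y\in P_n$. The right translates of $W_1$ and $W_2$ by $y$ still agree on $P_n\supset G_m$, and the function $H$ attached to them in Lemma \ref{orthogonal} has $H(1)\neq0$. Let $\cK'$ and $V'$ be given by Theorem \ref{vanishing} for this $H$. By Lemma \ref{orthogonal},
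$$\gamma(V_1\times V',X,\psi)\neq\gamma(V_2\times V',X,\psi).$$
So the hypothesis on gamma factors fails over this $\cK'$, which therefore has the required property.
\end{proof}

\subsection{Generic irreducibility}

We first show that the representation in (F1) can be taken to be integral.

\begin{proposition}
\label{separation}
For $0\neq f\in C_c^\infty(G_m,C)$ there are a finite extension $E/\QQ_\ell$ and an irreducible $E$-integral representation $\tau$ of $G_m$ with $\tau(f)\neq0$.
\end{proposition}
\begin{proof}
By (F1) and (F4), $f$ acts nontrivially on some member of a family of unnormalized inductions
$$I(t)=\Ind_Q^{G_m}\big(t_1^{v\circ\det}\sigma_1\otimes\cdots\otimes t_s^{v\circ\det}\sigma_s\big),\qquad t\in(C^\times)^s,$$
where $Q$ is a standard parabolic subgroup and the $\sigma_j$ are irreducible and cuspidal. After rescaling the $t_j$, we may assume that $\varpi$ acts trivially on each $\sigma_j$. By (F5), all the $\sigma_j$ are $E$-integral for one finite $E$, and then so is $I(t)$ for every $t\in(\ZZ_\ell^\times)^s$. This set is Zariski dense in $(C^\times)^s$. It therefore suffices to show that each of the conditions ``$I(t)$ is irreducible'' and ``$I(t)(f)\neq0$'' holds on a nonempty Zariski open set.

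By (F4) and a comparison of central characters, $I(t)$ is irreducible as soon as the ratios $t_i/t_j$, for $i\neq j$, avoid a finite set.

For the second condition, write $g\in G_m$ as $bh$ with $h\in GL_m(\cO_F)$ and with $b\in Q$ having diagonal blocks $b_j$. Put $\chi_t(g)=\prod_jt_j^{v(\det b_j)}$. Then $\varphi\mapsto\chi_t\varphi$ is a linear bijection $I(1)\to I(t)$, and
$$\big(I(t)(f)(\chi_t\varphi)\big)(x)=\int_{G_m}f(g)\chi_t(xg)\varphi(xg)\,dg$$
is a vector-valued Laurent polynomial in $t$. By the choice of the family, it is not identically zero for suitable $\varphi\in I(1)$ and $x\in G_m$.
\end{proof}

\subsection{Proof of the vanishing theorem}
\label{vanishingproof}

Write $\Gamma=\cInd_{N_m}^{G_m}\psi_C$. As $A$ has no $\ell$-torsion, it embeds in $\bar A=A\otimes_{W(k)}\Kbar$, which is a vector space over $C$. Choose a $C$-linear form $\theta:\bar A\to C$ such that $H_0=\theta\circ H$ is nonzero. Then $H_0\in\Gamma$.

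Let $\Pi$ be any irreducible cuspidal $C$-representation of $G_n$, for example one of depth zero, built from a cuspidal representation of $GL_n(\FF_q)$. Since $N_n\backslash P_n=N_m\backslash G_m$, (F3) lets us identify $\Pi|_{G_m}$ with $\Gamma$. Choose $\mu$ in the smooth dual of $\Pi$ with $\mu(H_0)\neq0$, and put
$$f_\xi(g)=\mu(g\xi)\qquad(\xi\in\Gamma,\ g\in G_m).$$
Each $f_\xi$ has compact support. Indeed, by (F3) its support lies in $F^\times\Omega$ for a compact set $\Omega\subset G_n$. If $\diag(g,1)=zh$ with $z\in F^\times$ and $h\in\Omega$, then $z^{-1}$ and $z$ are the lower right entries of $h$ and $h^{-1}$. So $z$ stays in a compact subset of $F^\times$, and $g$ in a compact subset of $G_m$.

Since $f_{H_0}(1)\neq0$, Proposition \ref{separation} gives an irreducible $E$-integral $\tau$, a vector $x_0\in\tau$ and a linear form $\nu$ on $\tau$ with $\nu(\tau(f_{H_0})x_0)\neq0$. The bilinear form
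$$\beta(\xi,x)=\int_{G_m}\mu(g\xi)\,\nu(\tau(g)x)\,dg$$
on $\Gamma\times\tau$ is $G_m$-invariant, and $\beta(H_0,x_0)\neq0$. By invariance each $\beta(\,\cdot\,,x)$ is a smooth linear form. So by (F2) there is a $G_m$-map $\tau\to\Ind_{N_m}^{G_m}\psi_C^{-1}$, $x\mapsto W_x$, with $\beta(\xi,x)=\langle\xi,W_x\rangle$. Thus $\tau$ is generic, and $\langle H,W_{x_0}\rangle\in\bar A$ is nonzero, because
$$\theta\big(\langle H,W_{x_0}\rangle\big)=\langle H_0,W_{x_0}\rangle=\beta(H_0,x_0).$$

Finally, write $\tau=L\otimes_{\cO_E}C$. Let $\cK'\subset\Kbar$ be any finite extension of $\cK$ containing $E$, and put $V'=L\otimes_{\cO_E}\cK'$. This representation is integral, and $V'\otimes_{\cK'}\Kbar=\tau\otimes_C\Kbar$. An irreducible admissible representation over an algebraically closed field remains irreducible over any larger field, so $V'$ is absolutely irreducible. It is generic because $\tau$ is. By the uniqueness in (F3), $\cW(V',\psi^{-1})$ and $\cW(\tau,\psi^{-1})$ have the same $\Kbar$-span. Hence $W_{x_0}$ is a $\Kbar$-linear combination of functions $W'\in\cW(V',\psi^{-1})$, and one of them has $\langle H,W'\rangle\neq0$. This proves Theorem \ref{vanishing}, and with it Theorem \ref{main}. \qed

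\subsection{The field of definition of the twists}
\label{field}

For Corollary \ref{uniform} we use the theorem of Bushnell and Kutzko \cite[8.4.1]{bk}: every irreducible cuspidal $C$-representation of $G_r$ has the form $\cInd_J^{G_r}\eta$, where $J$ is an open subgroup that contains the center and is compact modulo it, and $\eta$ is finite-dimensional.

\begin{proof}[Proof of Corollary \ref{uniform}]
The only condition imposed on $\cK'$ above is that it contain a field $E$ for which the representations $\sigma_j$ in Proposition \ref{separation} are $E$-integral. Write one of them as $\cInd_J^{G_r}\eta$, with $r\leq m$. As $\varpi$ acts trivially, $\eta$ factors through a finite quotient of $J/\varpi^{\ZZ}$.

The kernel $J^0$ of $v\circ\det$ on $J$ is compact, hence conjugate into $GL_r(\cO_F)$, and $[J:\varpi^{\ZZ}J^0]$ divides $r$. So the order of that finite quotient divides $dp^a$ for all large $a$. By Brauer's theorem \cite[\S12.3]{serre}, $\eta$ can be realized over $E=\QQ_\ell(\zeta_{dp^a})$. It stabilizes an $\cO_E$-lattice $\eta_0$, and $\cInd_J^{G_r}\eta_0$ shows that $\sigma_j$ is $E$-integral. Since $\cK$ contains all roots of unity of order prime to $\ell$, we have $E\subset\cK(\zeta_d)$, and $\cK(\zeta_d)=\cK$ when $\ell\nmid d$.
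\end{proof}

\end{document}
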